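# A short proof of the Bethe–Sommerfeld conjecture, with the area of the isoenergetic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Veliev's theorem. For a periodic Schrödinger operator in dimension $d\ge2$, with any lattice, the isoenergetic surface at high energy $\rho^2$ contains a smooth part with asymptotically the area of the sphere of radius $\rho$. On this part the eigenvalue is simple and the Bloch function is close to a plane wave. In particular, the spectrum has finitely many gaps. The proof uses no classification of resonances and no gauge transformation. It needs $3d^3+d/2$ Sobolev derivatives of the potential, instead of exponentially many.

## 1. Introduction

Let $L=-\Delta+q$ on $\mathbb R^d$, $d\ge2$, with $q$ real and periodic. Let $\Gamma$ be the lattice dual to the period lattice, and write
$$q(x)=\sum_{\theta\in\Gamma}q_\theta e^{i\theta\cdot x},\qquad v=\sum_{\theta}|q_\theta|.$$
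In the basis $e^{i(\xi+\gamma)\cdot x}$, the Floquet operator with quasimomentum $\xi\in\mathbb R^d$ acts on $\ell^2(\Gamma)$ by
$$(H(\xi)u)(\gamma)=|\xi+\gamma|^2u(\gamma)+(Vu)(\gamma),\qquad (Vu)(\gamma)=\sum_\theta q_\theta u(\gamma-\theta).$$
Here $\|V\|\le v$. We denote the standard basis by $e_\gamma$, so $e_0$ represents the plane wave $e^{i\xi\cdot x}$.

The eigenvalues $\Lambda_1(\xi)\le\Lambda_2(\xi)\le\cdots$ of $H(\xi)$ are continuous and $\Gamma$-periodic. Their ranges are the *bands*, whose union is $\sigma(L)$. The *isoenergetic surface* is
$$I_\rho=\{\xi\in\mathbb R^d/\Gamma:\ \rho^2\in\sigma(H(\xi))\}.$$

### Known results

The Bethe–Sommerfeld conjecture says that $\sigma(L)$ has finitely many gaps. It was proved by Popov–Skriganov and Dahlberg–Trubowitz for $d=2$, by Skriganov for $d=3$ and for rational lattices, and by Helffer–Mohamed for $d=4$. Karpeshina treated singular potentials for $d\le3$. See [6] for references. For arbitrary dimension and lattice, the proofs known to me are the following.

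* **Veliev** [9, Theorem 5.1, together with Theorems 4.1 and 4.2]. Put $\kappa=3^d+d+2$ and assume $q\in H^{s}$ with
$$s\ge s_0=\tfrac{3d-1}{2}\kappa+\tfrac14d3^d+d+6.$$
Then $I_\rho$ has a smooth part of area at least $(1-C\rho^{-1/\kappa})\operatorname{area}(\rho\mathbb S^{d-1})$. It lies in the $\frac17\rho^{-d-1-2/\kappa}$-neighbourhood of an approximate isoenergetic surface. In that neighbourhood the eigenvalue is simple, its gradient is $2\xi+O(\rho^{1-6/\kappa})$, and the Bloch function is $e_0+O(\rho^{-3/\kappa})$. The eigenvalue and the Bloch function also have higher-order expansions.
* **Parnovski** [7] proves, for smooth $q$, that an interval $[\rho^2-c\rho^{1-d},\rho^2+c\rho^{1-d}]$ lies in a single band.
* **Parnovski and Sobolev** [8] extend the conjecture to pseudodifferential perturbations. **Ivrii** [3] gives a simpler semiclassical version, which takes the gauge transformation and the geometry of lattice subspaces from earlier papers.

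Each of these proofs divides momentum space into a hierarchy of resonance zones, attaches model operators to the zones, and treats resonant and non-resonant eigenvalues separately.

### The theorem

**Theorem.** *Let $d\ge2$, let the lattice be arbitrary, and let $q\in H^s$ with $s\ge3d^3+d/2$. Put*
$$p=s-\tfrac d2,\qquad\lambda=\rho^2,\qquad\delta=\rho^{1-d},\qquad\varepsilon=\rho^{-p/(3d^2)}\le\delta/\rho .$$
*For every sufficiently large $\rho$ there is a set $\Sigma_0\subset\{\xi:||\xi|-\rho|\le v/\rho\}$ whose open $\delta/(3\rho)$-neighbourhood $U$ has the following properties.*

**(i)** *For $\xi\in U$, the operator $H(\xi)$ has exactly one eigenvalue $\Lambda(\xi)$ in $[\lambda-2\delta,\lambda+2\delta]$, counted with multiplicity. The function $\Lambda$ is real analytic and equals a single $\Lambda_n$ on each component of $U$. For a suitably scaled eigenvector $\psi$,*
$$\Lambda(\xi)=|\xi|^2+q_0+O(\rho^{-1/2}),\qquad\nabla\Lambda(\xi)=2\xi+O(1),\qquad\|\psi-e_0\|=O(\rho^{-1/2}).$$

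**(ii)** *$\Lambda$ and $\psi$ have the explicit expansions (9) below, to every order, up to errors $O(\varepsilon)$ and $O(\varepsilon/\delta)$ respectively.*

**(iii)** *The set $\Sigma=\{\xi\in U:\Lambda(\xi)=\lambda\}$ is a real analytic hypersurface that projects injectively into $I_\rho$. Both $\Sigma$ and $\Sigma_0$ have $(d-1)$-dimensional measure at least*
$$(1-C\rho^{-1/12})\operatorname{area}(\rho\mathbb S^{d-1}).$$

**(iv)** *The interval $[\lambda-\delta/2,\lambda+\delta/2]$ lies in a single band. Hence $\sigma(L)$ contains a half-line and has finitely many gaps.*

Since $\kappa>3d^2\ge12$, we have $s_0>3d^3+d/2$. So the hypothesis is weaker than Veliev's, the neighbourhood is larger, and the error terms are smaller. The set $\Sigma_0$ takes the place of his approximate isoenergetic surface. Part (iv) is Parnovski's overlap bound.

We do not treat the more general operators of [3, 8]. Nor do we treat the expansions near a diffraction plane in [9, §§3, 6], which are separate results not used in his Theorem 5.1.

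### What is new, and what is borrowed

The simplification is to replace all resonance zones and their model operators by **one finite matrix** $M(\xi)$, the restriction of $H(\xi)$ to a fixed ball in $\Gamma$. Any competing eigenvalue, resonant or not, is detected by a translate $M(\xi+\gamma)$ (Lemma 3). We never match eigenvalues of $H$ with those of the translates. The resulting overcounting costs only a small power of $\rho$.

To exclude the competitors (Lemma 4), we then need only a Lipschitz bound on the eigenvalues of $M$. No derivatives of perturbation series in $\xi$ are needed.

The plan of finding a short segment on which an eigenvalue stays simple is Veliev's. He also uses a bound like (2) for his resonance matrices. Iterations like Lemma 2 appear in [7, 9].

Lemma 1 is a quantitative form of a known clustering principle for lattice points near spheres, associated with Granville, Spencer and Bourgain; see [1] and [2, Lemma 2.3]. Related cluster decompositions occur in [4, 8]. Testing an operator on translates of one box is familiar from multiscale analysis [1].

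All four lemmas are proved here. Besides Floquet theory, we use only the min–max principle, the spectral theorem, and the analyticity and first-derivative formula for a simple eigenvalue [5].

## 2. The matrix $M(\xi)$

Constants depend only on $\Gamma$, $s$ and $\|q\|_{H^s}$, and $\rho$ is large. By Cauchy–Schwarz, $v<\infty$ and
$$\sum_{|\theta|>r}|q_\theta|\le Cr^{-p}\qquad(r\ge1).\tag{1}$$
Put
$$T=\rho^{1/(3d)},\qquad D=T/12,\qquad B=\{\gamma\in\Gamma:|\gamma|\le D\},\qquad N=\#B=O(\rho^{1/3}).$$
Let $M(\xi)$ be the compression of $H(\xi)$ to $\ell^2(B)$, with eigenvalues $\mu_1(\xi)\le\dots\le\mu_N(\xi)$. The compression of $H(\xi)$ to $\ell^2(\gamma+B)$ is a copy of $M(\xi+\gamma)$.

The matrix $M(\xi)-|\xi|^2$ depends on $\xi$ only through the diagonal terms $2\xi\cdot\gamma$, $\gamma\in B$. By min–max,
$$\xi\mapsto\mu_j(\xi)-|\xi|^2\quad\text{is $2D$-Lipschitz on }\mathbb R^d.\tag{2}$$

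## 3. Chains near a sphere stay in a small ball

**Lemma 1.** *There is $C_0=C_0(\Gamma)$ with the following property. Let $R\ge1$, and let $x_0,\dots,x_n\in\mathbb R^d$ satisfy $||x_k|^2-\lambda|\le R^2$. Suppose every step $x_{k+1}-x_k$ lies in $\Gamma$ and has length at most $R$. If $|x_0|>C_0R^{d+1}$, then $|x_n-x_0|\le C_0R^d$.*

*Proof.* Let $\theta_1,\dots,\theta_m$ be, in order, the steps that are not in the linear span of the earlier steps. Let $P_j$ be the orthogonal projection onto $W_j=\operatorname{span}(\theta_1,\dots,\theta_j)$. Put $a_j=|P_jx_0|+R$, so that $a_0=R$.

If a point $y$ of the chain lies in $x_0+W_j$, then
$$|P_jy|^2-|P_jx_0|^2=|y|^2-|x_0|^2\le2R^2,\qquad\text{so}\qquad|P_jy|\le2a_j.\tag{3}$$

Write $\theta_j=P_{j-1}\theta_j+h_j\nu_j$, where $|\nu_j|=1$ and $0<h_j\le R$. Let $y$ be the point from which the step $\theta_j$ is taken. Then $y\in x_0+W_{j-1}$. Comparing $|y+\theta_j|^2$ with $|y|^2$ gives $|y\cdot\theta_j|\le2R^2$. By (3),
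$$h_j|x_0\cdot\nu_j|=h_j|y\cdot\nu_j|\le|y\cdot\theta_j|+R|P_{j-1}y|\le4Ra_{j-1}.$$
Hence $a_j\le a_{j-1}+|x_0\cdot\nu_j|\le(5R/h_j)\,a_{j-1}$.

The product $h_1\cdots h_m=|\theta_1\wedge\dots\wedge\theta_m|$ is the length of a nonzero vector of the lattice $\bigwedge^m\Gamma$, so it is bounded below by a positive constant. Therefore $a_m\le C_1R^{m+1}$, with $C_1=C_1(\Gamma)$.

Take $C_0=3C_1$. If $m=d$, then $|x_0|\le a_d\le C_1R^{d+1}$, which is excluded. So $m\le d-1$, and (3) gives $|x_n-x_0|=|P_m(x_n-x_0)|\le3a_m\le C_0R^d$. ∎

From now on, define $R$ by $(C_0+1)R^d=D$. Then $R\asymp\rho^{1/(3d^2)}$, and
$$C_0R^d+R\le D,\qquad R^2\le T/12,\qquad R^{d+1}=o(\rho),\qquad R^{-p}\asymp\varepsilon.$$
Put
$$S(\xi)=\{\gamma\in\Gamma:\ ||\xi+\gamma|^2-\lambda|\le R^2\}.$$

## 4. A criterion for simplicity

Vectors in $\ell^2(B)$ are extended to $\Gamma$ by zero.

**Lemma 2.** *Let $u$ be a unit eigenvector of $H(\xi)$ or of $M(\xi)$, with eigenvalue $E\in[\lambda-1,\lambda+1]$. Put $S=S(\xi)$ in the first case and $S=S(\xi)\cap B$ in the second. Let $a(t)$ be the norm of the restriction of $u$ to $\{\gamma:\operatorname{dist}(\gamma,S)>t\}$. Then*
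$$a(0)\le2vR^{-2},\qquad a(R/4)\le C\varepsilon.$$

*Proof.* For $\gamma\notin S$, the eigenvalue equation gives $|u(\gamma)|\le2R^{-2}|(Vu)(\gamma)|$. This proves the first bound.

Put $n=\lceil p\rceil$ and $r=R/(4n)$. Split $V$ into the terms with $|\theta|\le r$ and the rest. By (1), for $t\ge0$,
$$a(t+r)\le2R^{-2}\bigl(v\,a(t)+Cr^{-p}\bigr)\le R^{-1}a(t)+C\varepsilon.$$
Iterating $n$ times gives $a(R/4)\le R^{-n}+C\varepsilon=O(\varepsilon)$. ∎

**Lemma 3.** *Suppose that*
$$\operatorname{dist}\bigl(\lambda,\sigma(M(\xi+\gamma))\bigr)\ge3\delta\qquad\text{for all }\gamma\in S(\xi)\setminus\{0\}.$$
*Then $H(\xi)$ has at most one eigenvalue in $[\lambda-2\delta,\lambda+2\delta]$, counted with multiplicity.*

*Proof.* Let $u$ be a unit eigenvector with eigenvalue $E$ in this interval. We show that $|u(0)|=1-o(1)$. Two orthonormal vectors cannot both have this property.

Join two points of $S=S(\xi)$ when their distance is at most $R$, and call the connected components *clusters*. For a cluster $K$, let $\chi_K$ be the indicator of $\{\gamma:\operatorname{dist}(\gamma,K)\le R/2\}$. These sets are disjoint. Hence
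$$w(\gamma,\theta):=\sum_K|\chi_K(\gamma)-\chi_K(\gamma+\theta)|^2\le2,$$
and $w(\gamma,\theta)=0$ if $|\theta|\le R/4$ and $\operatorname{dist}(\gamma,S)\le R/4$.

We have $(H(\xi)-E)\chi_Ku=[V,\chi_K]u$. By Minkowski's inequality,
$$\Bigl(\sum_K\|(H(\xi)-E)\chi_Ku\|^2\Bigr)^{1/2}\le\sum_\theta|q_\theta|\Bigl(\sum_\gamma w(\gamma,\theta)|u(\gamma)|^2\Bigr)^{1/2}\le C\varepsilon.\tag{4}$$
The last step uses Lemma 2 for $|\theta|\le R/4$, and (1) for $|\theta|>R/4$.

Every cluster $K\ne\{0\}$ contains a point $\gamma\ne0$. By Lemma 1, applied to chains in $\xi+K$, the vector $\chi_Ku$ is supported in $\gamma+B$. The compression of $H(\xi)$ to that set is $M(\xi+\gamma)$, whose spectrum is at distance at least $\delta$ from $E$. Thus
$$\delta\|\chi_Ku\|\le\|(H(\xi)-E)\chi_Ku\|.$$
By (4), the norm of $u$ on $S\setminus\{0\}$ is $O(\varepsilon/\delta)=o(1)$. By Lemma 2, its norm outside $S$ is also $o(1)$. ∎

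## 5. Most rays contain a good point

Call $\xi$ *good* if it satisfies the following three conditions, in which $\gamma$ ranges over $\Gamma$.

* **(G1)** $||\xi|-\rho|\le v/\rho$ and $\lambda\in\sigma(M(\xi))$.
* **(G2)** If $0<|\gamma|\le T$, then $||\xi+\gamma|^2-\lambda|>2\rho^{1/2}$.
* **(G3)** If $|\gamma|>T$ and $||\xi+\gamma|^2-\lambda|\le T$, then $\operatorname{dist}(\lambda,\sigma(M(\xi+\gamma)))>4\delta$.

**Lemma 4.** *For all $\omega\in\mathbb S^{d-1}$ outside a set of measure $O(\rho^{-1/12})$, the ray $\mathbb R_+\omega$ contains a good point.*

*Proof.* Every ray contains a point satisfying (G1). Indeed, min–max gives an index $i$ with $|\mu_i(\rho\omega)-\lambda|\le v$. By (2),
$$\mu_i((\rho+t)\omega)-\mu_i(\rho\omega)=(2+o(1))\rho t\qquad(|t|\le v/\rho),$$
so the intermediate value theorem applies.

For $\gamma\ne0$, let $X_\gamma$ be the compact set of points that satisfy (G1) but violate (G2) or (G3) for this $\gamma$. Let $m(\gamma)$ be the measure of the set of their directions. It suffices to prove $\sum_\gamma m(\gamma)=O(\rho^{-1/12})$.

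**Case 1: short vectors, $|\gamma|\le T$.** On $X_\gamma$ we have $|\xi\cdot\gamma|\le C\rho^{1/2}$, so $m(\gamma)\le C\rho^{-1/2}$. These vectors contribute $O(T^d\rho^{-1/2})=O(\rho^{-1/6})$.

In the remaining cases $g:=|\gamma|>T$. Put $\beta=\lambda-g^2/4$, and use cylindrical coordinates
$$\xi=-\tfrac12\gamma+x\,\gamma/g+y\nu,\qquad y\ge0,\quad|\nu|=1,\quad\nu\perp\gamma.$$
Then
$$\tfrac12\bigl(|\xi+\gamma|^2-|\xi|^2\bigr)=gx,\qquad\tfrac12\bigl(|\xi+\gamma|^2+|\xi|^2\bigr)=\tfrac14g^2+x^2+y^2.\tag{5}$$
On $X_\gamma$, both $|\xi|^2$ and $|\xi+\gamma|^2$ are within $T$ of $\lambda$. Therefore
$$|x|\le1,\qquad|y^2-\beta|\le2T.\tag{6}$$

**Case 2: transversal spheres, $\beta>T^2$.** Put $b=\sqrt\beta>T$. By (6), $y\ge b/2$ on $X_\gamma$. Each $\xi\in X_\gamma$ satisfies
$$\mu_i(\xi)=\lambda,\qquad|\mu_j(\xi+\gamma)-\lambda|\le4\delta$$
for some $i,j\le N$.

Take two points $\xi,\xi'\in X_\gamma$ with the same $i$, $j$ and $\nu$, and put $h=|\xi-\xi'|$. By (2), passing from $\xi$ to $\xi'$ changes each of $|\xi|^2$ and $|\xi+\gamma|^2$ by at most $\eta:=8\delta+2Dh$. Then (5) gives
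$$g|x-x'|\le\eta,\qquad b|y-y'|\le|y^2-y'^2|\le\eta+2|x-x'|\le2\eta.$$
So $h\le(8\delta+2Dh)(1/g+2/b)$. Since $2D(1/g+2/b)\le6D/T=1/2$, it follows that
$$h\le32\,\delta\,(1/g+1/b).$$

Thus, for fixed $i,j,\nu$, the angle $\phi$ between $\xi$ and $\gamma$ lies in an interval of length $C\delta\rho^{-1}(1/g+1/b)$. The measure on the sphere is $\sin^{d-2}\phi\,d\phi\,d\nu$, where $\nu$ takes two values if $d=2$. Hence
$$m(\gamma)\le CN^2\delta\rho^{-1}(1/g+1/b).$$

In this case $g<2\rho$, so $\sum_\gamma1/g=O(\rho^{d-1})$. For each integer $0\le k\le2\rho$, the layer $k\le2\rho-g<k+1$ contains $O(\rho^{d-1})$ lattice points, and there $b\ge\max(1,\sqrt{\rho k/2})$. So $\sum_\gamma1/b=O(\rho^{d-1})$ as well. These vectors contribute $O(N^2\delta\rho^{d-2})=O(\rho^{-1/3})$.

**Case 3: nearly tangent spheres, $\beta\le T^2$.** By (6), $X_\gamma$ lies within $2T$ of $-\gamma/2$, so $m(\gamma)\le C(T/\rho)^{d-1}$. Also by (6), $X_\gamma$ is empty unless $\gamma$ belongs to
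$$Z=\{\gamma\in\Gamma:\ ||\gamma|^2-4\lambda|\le4T^2\}.$$
This set lies within distance $1$ of the sphere of radius $2\rho$. To count it, put $A=\rho^{1/(2d)}$.

By packing, $O((\rho/A)^{d-1})$ points of $Z$ have no other point of $Z$ within distance $A$. For any other $\gamma\in Z$, there is $\theta\in\Gamma$ with $0<|\theta|\le A$ and $\gamma+\theta\in Z$. This forces $|\gamma\cdot\theta|\le A^2$. For fixed $\theta$, such points $\gamma$ lie within distance $1$ of an equatorial belt of width $O(A^2/|\theta|)$, so there are $O(\rho^{d-2}A^2/|\theta|)$ of them. Summing over $\theta$ gives
$$\#Z\le C(\rho/A)^{d-1}+C\rho^{d-2}A^{d+1}=O\bigl((\rho/A)^{d-1}\bigr).$$
These vectors contribute $O((T/A)^{d-1})=O(\rho^{-(d-1)/(6d)})$. Since $d\ge2$, this is $O(\rho^{-1/12})$. ∎

## 6. Proof of the theorem

Let $\Sigma_0$ be the set of good points. Given $\xi\in U$, choose a good point $\xi_0$ with $|\xi-\xi_0|<\delta/(3\rho)$. Choose $i$ with $\mu_i(\xi_0)=\lambda$, and put $\mu=\mu_i(\xi)$.

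By (2), the functions $|x|^2$ and $\mu_j(x)$ are $3\rho$-Lipschitz on the ball $|x|\le5\rho/4$. Within this ball, a shift by $\xi-\xi_0$ changes them by at most $\delta$. So (G1)–(G3) imply that $|\mu-\lambda|\le\delta$, that $\xi$ satisfies the hypothesis of Lemma 3, and that
$$||\xi+\gamma|^2-E|\ge\rho^{1/2}\qquad\text{for }\gamma\in B\setminus\{0\},\quad|E-\lambda|\le\tfrac12\rho^{1/2}.\tag{7}$$

**The eigenvector of $M(\xi)$.** For $E$ as in (7), define $G_E$ on $\ell^2(B)$ by
$$(G_Eu)(0)=0,\qquad(G_Eu)(\gamma)=\frac{(Vu)(\gamma)}{E-|\xi+\gamma|^2}\quad(\gamma\in B\setminus\{0\}).$$
Then $\|G_E\|\le v\rho^{-1/2}$. An eigenvector $u$ of $M(\xi)$ with eigenvalue $\mu$ satisfies $u=u(0)e_0+G_\mu u$. So we may take $u(0)=1$, and then
$$u=\sum_{k\ge0}G_\mu^ke_0,\qquad\mu=f(\mu),\qquad\text{where }\ f(E)=|\xi|^2+\sum_{k\ge0}(VG_E^ke_0)(0).\tag{8}$$
In particular, $u=e_0+O(\rho^{-1/2})$ and $\mu=|\xi|^2+q_0+O(\rho^{-1/2})$.

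**Proof of (i).** By (7), $S(\xi)\cap B=\{0\}$. Lemma 2 shows that $u$ has norm $O(\varepsilon)$ outside $\{|\gamma|\le R/4\}$. Since $D\ge R$, (1) gives
$$\|(H(\xi)-\mu)u\|=\|\mathbf 1_{\Gamma\setminus B}Vu\|=O(\varepsilon).$$
So $H(\xi)$ has an eigenvalue $\Lambda(\xi)=\mu+O(\varepsilon)$, which lies in the interior of $[\lambda-2\delta,\lambda+2\delta]$. By Lemma 3, it is simple and is the only eigenvalue in that interval. By continuity of the band functions, its index is locally constant. Being simple, it is real analytic.

The rest of the spectrum is at distance at least $\delta$ from $\mu$. Hence the projection $\psi$ of $u$ onto the eigenspace satisfies
$$\|\psi-u\|=O(\varepsilon/\delta)=O(\rho^{-1}).$$
This gives the stated estimates for $\Lambda$ and $\psi$.

The first-derivative formula reads
$$\nabla\Lambda(\xi)=2\xi+2\|\psi\|^{-2}\sum_{\gamma\ne0}\gamma\,|\psi(\gamma)|^2.$$
The terms with $|\gamma|\le3\rho$ contribute $O(\rho\|\psi-e_0\|^2)=O(1)$. For $|\gamma|>3\rho$, the eigenvalue equation gives $|\psi(\gamma)|\le C|\gamma|^{-2}|(V\psi)(\gamma)|$, so these terms contribute $O(\rho^{-3})$.

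**Proof of (ii).** By (7), $\|G_E-G_{E'}\|\le v|E-E'|/\rho$. Thus $f$ maps the interval $|E-|\xi|^2|\le2v$ into itself with Lipschitz constant $O(1/\rho)$, and $\mu$ is its fixed point. Put $E_0=|\xi|^2$ and $E_{n+1}=f(E_n)$. Then $E_n=\mu+O(\rho^{-n})$. By (8), for every fixed $n\ge1$,
$$\Lambda(\xi)=E_n+O(\rho^{-n}+\varepsilon),\qquad\psi=\sum_{k<2n}G_{E_n}^ke_0+O(\rho^{-n}+\varepsilon/\delta),\tag{9}$$
with constants that also depend on $n$. Up to the choice of truncations, this is the recursion of [9, (2.10) and Theorem 4.2].

**Proof of (iv).** Let $\xi_0$ be good. The radial segment $\xi_0+t\xi_0/|\xi_0|$, $|t|<\delta/(3\rho)$, lies in $U$. On it, $\Lambda$ is a single band function, and (2) gives
$$\Lambda=\mu_i+O(\varepsilon)=\lambda+2\rho t+o(\delta).$$
So $\Lambda$ takes every value in $[\lambda-\delta/2,\lambda+\delta/2]$ on this segment.

Good points exist for every large $\rho$ by Lemma 4, so $\sigma(L)$ contains a half-line. Only finitely many bands meet the region below that half-line, so there are finitely many gaps.

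**Proof of (iii).** Since $\nabla\Lambda\ne0$ on $U$, the set $\Sigma$ is a real analytic hypersurface. By the proof of (iv), it meets every ray that meets $\Sigma_0$.

Radial projection onto the sphere of radius $\rho-1$ is $1$-Lipschitz outside that sphere. By Lemma 4, both $\Sigma$ and $\Sigma_0$ therefore have $(d-1)$-dimensional measure at least
$$(\rho-1)^{d-1}\bigl(\operatorname{area}(\mathbb S^{d-1})-C\rho^{-1/12}\bigr).$$
This is the required bound.

Finally, suppose that $\xi$ and $\xi+\gamma$ both lie in $\Sigma$, with $0\ne\gamma\in\Gamma$. The operators $H(\xi)$ and $H(\xi+\gamma)$ are conjugate by a shift. So the one-dimensional eigenspace of $H(\xi)$ at $\lambda$ contains a vector close to $e_0$ and a vector close to $e_\gamma$, which is impossible. Hence the projection $\Sigma\to I_\rho$ is injective. It is a local isometry, so it preserves area. ∎

## References

1. J. Bourgain, *Green's Function Estimates for Lattice Schrödinger Operators and Applications*, Ann. of Math. Studies 158, Princeton University Press, 2005.
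2. J. Bourgain and Z. Rudnick, *On the nodal sets of toral eigenfunctions*, Invent. Math. 185 (2011); arXiv:1003.1743.
3. V. Ivrii, *Bethe–Sommerfeld conjecture in semiclassical settings*, arXiv:1902.00335.
4. Yu. Karpeshina, L. Parnovski and R. Shterenberg, *Bethe–Sommerfeld conjecture and absolutely continuous spectrum of multi-dimensional quasi-periodic Schrödinger operators*, arXiv:2010.05881.
5. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
6. P. Kuchment, *An overview of periodic elliptic operators*, Bull. Amer. Math. Soc. 53 (2016); arXiv:1510.00971.
7. L. Parnovski, *Bethe–Sommerfeld conjecture*, Ann. Henri Poincaré 9 (2008), 457–508; arXiv:0801.3096.
8. L. Parnovski and A. V. Sobolev, *Bethe–Sommerfeld conjecture for periodic operators with strong perturbations*, Invent. Math. 181 (2010), 467–540; arXiv:0907.0887.
9. O. A. Veliev, *Perturbation theory for the periodic multidimensional Schrödinger operator and the Bethe–Sommerfeld conjecture*, arXiv:math-ph/0610057.
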